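\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The Dixmier problem for groupoids and boundaries]{The Dixmier problem for discrete groupoids and for groups with a locally free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a discrete measured groupoid, or a second countable Hausdorff \'etale groupoid, is amenable if and only if all of its uniformly bounded measurable representations are unitarizable. We also answer Dixmier's question for totally disconnected groups that act with discrete stabilizers on their Furstenberg boundary. Both results extend the recent solution of the problem for discrete groups.
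\end{abstract}

\maketitle

\section{Introduction}

A locally compact group is called \emph{unitarizable} if each of its strongly continuous, uniformly bounded representations on a Hilbert space is similar to a unitary representation. Day and Dixmier (\cite{day,dix}) proved in 1950 that amenable groups are unitarizable, and Dixmier asked about the converse. The first non-unitarizable group, $SL_2(\R)$, was found by Ehrenpreis and Mautner (\cite{em}). Later constructions used trees, Littlewood functions, random forests and wreath products (\cite{ps,bf,epm,mo}; see also \cite{pis}). In September 2026, OpenAI (\cite{oai}) showed that every unitarizable \emph{discrete} group is amenable. Alekseev (\cite{al}) has given a geometric account of that proof.

This leaves the question open in two directions. The first is that of groupoids, for which amenability has a well developed theory (\cite{adr}). A representation is now a cocycle, and the similarity may depend measurably on the unit. If the groupoid comes from a probability preserving action of a countable group, then the answer follows from \cite{oai}, since an invariant family of inner products can be integrated over the unit space. This argument is not available when there is no invariant measure. Nor does it apply to measure preserving equivalence relations in general, because they need not come from free actions (\cite{fur}).

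The second direction is that of non-discrete groups. Gheysens and Monod (\cite{gm}) showed that a non-amenable locally compact group becomes non-unitarizable after an extension by a suitable amenable kernel. They point out that unitarizability is not known to pass to closed subgroups. So the theorem of \cite{oai} cannot be applied to a discrete subgroup in order to deal with the group itself.

In this paper we settle the problem for discrete measured groupoids: \emph{such a groupoid is unitarizable if and only if it is amenable} (Theorem~\ref{th:main}). Nothing is assumed about the isotropy groups or about the type of the measure. In particular, a countable non-singular equivalence relation is unitarizable exactly when it is hyperfinite. There are corresponding characterizations of amenable \'etale groupoids and of amenable actions.

For a finite invariant measure, we adapt the method of \cite{oai,al}. Their positive matrix coefficients, and their splitting of an invariant operator into a part with short rows and a part with short columns, are carried out on the regular Hilbert bundle. A separation argument for the coefficients of that bundle supplies the operator, and a Green function gives a splitting that is measurable in the unit. The general case is reduced to this one by means of Maharam's extension (\cite{mah}).

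We then turn to totally disconnected groups. We show that \emph{a group which acts locally freely on an orbit of a non-trivial boundary is not unitarizable} (Theorem~\ref{th:groups}). This covers every non-amenable discrete group, and also the non-discrete groups with a free boundary studied in \cite{clm}. The argument of \cite{oai} depends on the finite trace of the group von Neumann algebra, and a different construction is needed here. We build a chain of positive operators in which every translate of one member is, up to a constant and a small error, dominated by the previous member. A weighted sum of the chain gives a new Hilbert space norm, and a Khintchine type estimate shows that this norm is far from every invariant one. The chain is obtained by averaging on the boundary, as in the work of Haagerup and Kennedy on $C^*$-simplicity (\cite{ha,ke}).

Dixmier's question for arbitrary locally compact groups is not settled here. It is listed with two other questions at the end of the paper.

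\section{Preliminaries}

Inner products are conjugate linear in the first variable, and $\tr$ is the normalized trace on the matrix algebra $M_k$.

Let $G$ be a standard Borel groupoid with unit space $G^0$ and range and source maps $r,s$. Assume that each fiber $G^u=r^{-1}(u)$ is countable. A \emph{partial bisection} is a Borel subset of $G$ on which $r$ and $s$ are injective. By the Lusin--Novikov theorem, $G$ is a countable disjoint union of partial bisections.

A $\sigma$-finite measure $\mu$ on $G^0$ determines a measure $\nu$ on $G$ by $\nu(E)=\int |E\cap G^u|\,d\mu(u)$. Let $\nu^{-1}$ be the image of $\nu$ under inversion. We call $(G,\mu)$ a \emph{discrete measured groupoid} if $\nu$ and $\nu^{-1}$ are equivalent, and we call $\mu$ \emph{invariant} if they are equal. The saturation of a null set is null. So an identity that holds almost everywhere can be made to hold everywhere by deleting an invariant null set of units, and we will do this without comment.

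A \emph{representation} of $(G,\mu)$ consists of a measurable bundle $\{H_u\}$ of separable Hilbert spaces and a measurable family of invertible operators $L(x):H_{s(x)}\to H_{r(x)}$ with $L(xy)=L(x)L(y)$. It is \emph{uniformly bounded} if $|L|=\operatorname{ess\,sup}\norm{L(x)}$ is finite. The \emph{regular} representation $\la$ acts on the bundle $\{\ell^2(G^u)\}$ by $\la(x)\de_y=\de_{xy}$.

\medskip\noindent
{\bf Definition.}
An \emph{invariant metric} for $L$, with constant $c$, is a measurable field of operators $Q(u)$ such that $c^{-1}\leq Q(u)\leq c$ and
\[ L(x)^*Q(r(x))L(x)=Q(s(x)) \]
almost everywhere. We call $L$ \emph{unitarizable} if it has an invariant metric. The groupoid is \emph{unitarizable} if all of its uniformly bounded representations are.
\medskip

The displayed condition says that $Q(r(x))^{1/2}L(x)Q(s(x))^{-1/2}$ is unitary. Note that an invariant metric for a direct sum compresses to an invariant metric for each summand, with the same constant.

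A \emph{density} on $G$ is a Borel function $g\geq 0$ whose sum over each $G^u$ is $1$. Put
\[ \Delta g(x)=\sum_{z\in G^{r(x)}}|g(x^{-1}z)-g(z)|. \]
Then $(G,\mu)$ is \emph{amenable} if there are densities $g_j$ such that $\Delta g_j\to 0$ in measure, for one (and hence every) finite measure equivalent to $\nu$. This is one of the equivalent conditions of \cite[Proposition 3.2.14]{adr}.

Both of our constructions use the next two propositions. They come from \cite{oai}, in the form given in \cite[Lemmas 3.1 and 4.1]{al}. We include short proofs, since we want the matrices to be real.

\begin{proposition}\label{prop:mat}
Let $m,n\geq 1$. Then for some $k$ there are real positive semidefinite matrices $B_1,\ldots,B_n\in M_k$ such that $\tr(B_i^2)\geq 1/(2m)$ for all $i$, and $\norm{\sum_{i\in J}B_i}\leq 6$ whenever $|J|\leq 2m$.
\end{proposition}
\begin{proof}
Let $k=ml$, let $Z_1,\ldots,Z_n$ be independent $k\times l$ matrices with independent standard real Gaussian entries, and put $B_i=k^{-1}Z_iZ_i^t$. If $|J|\leq 2m$, then $\sum_{i\in J}B_i=k^{-1}ZZ^t$, where $Z$ is a Gaussian matrix with $k$ rows and at most $2k$ columns. The probability that $\norm{Z}>\sqrt k+\sqrt{2k}+t$ is at most $e^{-t^2/2}$ (\cite[Theorem II.13]{ds}), and $(1+\sqrt2)^2<6$. So the finitely many norm conditions hold with probability tending to $1$ as $l\to\infty$.

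Also $\tr(B_i)\to 1/m$ in probability. Since $B_i$ has rank at most $k/m$, we have $\tr(B_i^2)\geq m\tr(B_i)^2$. So the trace conditions also hold with probability tending to $1$.
\end{proof}

By a \emph{labelled graph} from a set $X$ to a set $X'$ we mean a set of edges $e$, each with an initial point $o(e)\in X$, a terminal point $t(e)\in X'$ and a label $i(e)\in\{1,\ldots,n\}$. Edges with the same initial point are required to have different labels, and so are edges with the same terminal point. The graph is \emph{sparse} if at most $2m$ edges leave any point and at most $2m$ edges enter any point.

\begin{proposition}\label{prop:sparse}
Let the $B_i$ be as in Proposition~\ref{prop:mat}. For a sparse labelled graph and scalars $|c_e|\leq 1$, the formula
\begin{equation}\label{eq:graph}
 S(\de_x\otimes v)=\sum_{o(e)=x}c_e\,\de_{t(e)}\otimes B_{i(e)}v
\end{equation}
defines an operator $S:\ell^2(X)\otimes\C^k\to\ell^2(X')\otimes\C^k$ of norm at most $6$.
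\end{proposition}
\begin{proof}
For finitely supported $\xi,\eta$, the Cauchy--Schwarz inequality gives
\[ |\langle\eta,S\xi\rangle|^2\leq
\sum_e\big\|B_{i(e)}^{1/2}\eta(t(e))\big\|^2\;\sum_e\big\|B_{i(e)}^{1/2}\xi(o(e))\big\|^2 . \]
Group the first sum by terminal points and the second by initial points. By Proposition~\ref{prop:mat}, they are at most $6\norm{\eta}^2$ and $6\norm{\xi}^2$.
\end{proof}

The \emph{operator of} a labelled graph, sparse or not, is given by (\ref{eq:graph}) with all $c_e=1$.

\section{Groupoids with a finite invariant measure}

In this section $\mu$ is an invariant probability measure. Let $\mathcal C$ be the convolution algebra of bounded Borel functions on $G$ that are supported in a finite union of partial bisections. For $f\in\mathcal C$, let $R_f^u$ be the operator on $\ell^2(G^u)$ whose $(x,y)$ entry is $f(x^{-1}y)$. Then $R^u_{f*f'}=R^u_fR^u_{f'}$. These operators define an operator $R_f$ on $L^2(G,\nu)$, and $\norm{R_f}=\operatorname{ess\,sup}\|R_f^u\|$. We call $f$ \emph{symmetric} if $f(x^{-1})=f(x)$.

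We need the following form of the weak containment criterion for amenability (cf.\ \cite[\S 6.1]{adr}).

\begin{proposition}\label{prop:kesten}
If $(G,\mu)$ is not amenable, then there are partial bisections $a_1,\ldots,a_q$, not necessarily distinct, such that $f=\sum_i1_{a_i}$ is symmetric and
\begin{equation}\label{eq:gap}
\int f\,d\nu>\norm{R_f}.
\end{equation}
\end{proposition}
\begin{proof}
It is enough to find a symmetric $f\geq 0$ in $\mathcal C$ that satisfies (\ref{eq:gap}). Indeed, its support has finite measure and $\norm{R_f}$ is monotone on non-negative functions, so the integer part of a large multiple of $f$ will then do. Suppose that there is no such $f$.

Let $\mathcal D$ be the set of Borel functions $g\geq 0$ with $\int g\,d\nu\leq 1$. For $g\in\mathcal D$, consider the following coefficient of the regular representation:
\[ \psi_g(x)=\sum_{z\in G^{r(x)}}\sqrt{g(z)\,g(x^{-1}z)}. \]
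It is a concave function of $g$. Also $2\psi_g(x)\leq\psi_g(r(x))+\psi_g(s(x))$ and $\int_{G^0}\psi_g\,d\mu\leq 1$, so that $\psi_g$ is integrable on each partial bisection. Put $\xi(z)=g(z^{-1})^{1/2}$. The invariance of $\mu$ gives $\int f\psi_g\,d\nu=\langle\xi,R_f\xi\rangle$. The norm of a self-adjoint operator with non-negative entries can be computed on non-negative vectors. So for $f\geq 0$ in $\mathcal C$, with $f'(x)=(f(x)+f(x^{-1}))/2$, our supposition gives
\begin{equation}\label{eq:sep}
\sup_{g\in\mathcal D}\int f\psi_g\,d\nu=\norm{R_{f'}}\geq\int f'\,d\nu=\int f\,d\nu .
\end{equation}

Let $F\supset G^0$ be a finite union of partial bisections. The real functions in $L^1(F,\nu)$ that are dominated by some $\psi_g$ form a convex set. A function $f\in L^\infty(F)$ that is bounded above on this set, as a functional, is non-negative. By (\ref{eq:sep}) and the Hahn--Banach theorem, the constant $1$ is in the closure of the set. So there are $g_j\in\mathcal D$ with $\int_F(1-\psi_{g_j})_+\,d\nu\to 0$. Since $\int_{G^0}\psi_{g_j}\,d\mu\leq1$, it follows that $\psi_{g_j}\to1$ in $L^1(G^0)$. Hence
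\[ \sum_{z\in G^{r(x)}}\Big(\sqrt{g_j(z)}-\sqrt{g_j(x^{-1}z)}\Big)^2
=\psi_{g_j}(r(x))+\psi_{g_j}(s(x))-2\psi_{g_j}(x) \]
tends to $0$ in measure on $F$. By the Cauchy--Schwarz inequality, so does $\Delta g_j$.

Now divide $g_j$ on $G^u$ by $\psi_{g_j}(u)$, or replace it by $\de_u$ if that number is $0$ or $\infty$. This gives densities with the same property. Letting $F$ increase to $G$, we find that $G$ is amenable, a contradiction.
\end{proof}

\begin{theorem}\label{th:pmp}
Suppose that $\mu$ is an invariant probability measure and that $(G,\mu)$ is not amenable. Then for each $\eps>0$ there is a non-unitarizable representation $L$ with $|L|\leq 1+6\eps$.
\end{theorem}
\begin{proof}
Take $f$ as in Proposition~\ref{prop:kesten}. Put $\alpha=\int f\,d\nu$, and choose $\theta$ with $\norm{R_f}<\theta<\alpha$. Note that $\theta>1$, since $f$ is integer valued and non-zero. Choose a strictly positive Borel function $b$ on $G$ which is square summable on each fiber. Define a Borel function $h$ by
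\[ h|_{G^u}=\sum_{j\geq0}\theta^{-j}(R_f^u)^j\,b|_{G^u}. \]
Then $h>0$ and $R_f^uh\leq\theta h$ on each $G^u$.

Fix an even integer $l\geq2$. Each word $w$ of length $l$ in the letters $1,\ldots,q$ gives a partial bisection $a_w$, the product of the corresponding $a_i$. The $l$th convolution power of $f$ is $f^{*l}=\sum_w1_{a_w}$. The operator $P\phi(u)=\sum_{x\in G^u}f(x)\phi(s(x))$ on $L^2(G^0,\mu)$ is self-adjoint, so Jensen's inequality gives
\begin{equation}\label{eq:mass}
\sum_w\nu(a_w)=\langle1,P^l1\rangle\geq\langle 1,P1\rangle^l=\alpha^l .
\end{equation}
Let $m$ be the integer part of $\theta^l$, and choose matrices $B_w\in M_k$ by Proposition~\ref{prop:mat}. We write $\la$ also for $\la\otimes1$ on the bundle $\{\ell^2(G^u)\otimes\C^k\}$.

Make $G^u$ into a labelled graph by drawing an edge with label $w$ from $x$ to $y$ whenever $x^{-1}y\in a_w$. Left translations preserve these graphs. Call the edge \emph{rising} if $h(y)\geq h(x)$, and \emph{falling} otherwise. The number of rising edges that leave $x$ is at most
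\[ h(x)^{-1}\sum_y f^{*l}(x^{-1}y)h(y)\leq\theta^l, \]
and hence at most $m$. Since $f^{*l}$ is symmetric, the same argument shows that at most $m$ falling edges enter any point.

Let $S^u$, $S_+^u$ and $S_-^u$ be the operators of the whole graph, of its rising edges and of its falling edges. Then $S^u=S_+^u+S_-^u$. Let $p_u$ be the projection onto $\de_u\otimes\C^k$. By Proposition~\ref{prop:sparse},
\begin{equation}\label{eq:rowcol}
\norm{S_+^up_u}\leq6,\qquad\norm{p_uS_-^u}\leq6 .
\end{equation}

For $z\in G$, put
\[ D(z)=S_+^{r(z)}-\la(z)S_+^{s(z)}\la(z)^{-1}. \]
This has the form (\ref{eq:graph}), with $c_e=\pm1$, for the edges that are rising for exactly one of the two functions $h$ and $h(z^{-1}\,\cdot\,)$ on $G^{r(z)}$. Such an edge is rising for one of the functions and falling for the other. So these edges form a sparse graph, and $\norm{D(z)}\leq 6$. It follows that
\[ L_l(z)=\begin{bmatrix}\la(z)&\eps D(z)\la(z)\\0&\la(z)\end{bmatrix} \]
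is a representation with $|L_l|\leq1+6\eps$. Let $L$ be the direct sum of the $L_l$ over all even $l$.

Suppose that $L$ has an invariant metric with constant $c$, and let $[Q_{ij}]$ be its compression to the space of $L_l$. The projection onto the first coordinate which is orthogonal for this metric is
\[ \begin{bmatrix}1&-Z\\0&0\end{bmatrix},\qquad Z=-Q_{11}^{-1}Q_{12},\qquad\norm{Z}\leq c^2. \]
It commutes with $L_l$, because the first coordinate space is invariant. Comparing upper right entries gives $\eps D(z)=Z^{r(z)}-\la(z)Z^{s(z)}\la(z)^{-1}$. So the field $C=S_+-\eps^{-1}Z$ commutes with $\la$. So do $S$ and $S-C=S_-+\eps^{-1}Z$.

If a bounded measurable field $A$ commutes with $\la$, then the $(y,x)$ entry of $A^u$ is $\widehat A(x^{-1}y)$ for a measurable function $\widehat A:G\to M_k$. Put $\norm{A}_2^2=\int\tr(\widehat A^*\widehat A)\,d\nu$. The column of $A^u$ at $u$ has entries $\widehat A(y)$, and the row at $u$ has entries $\widehat A(x^{-1})$. Since $\nu=\nu^{-1}$, we obtain
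\[ \norm{A}_2\leq\operatorname{ess\,sup}\norm{A^up_u},\qquad
\norm{A}_2\leq\operatorname{ess\,sup}\norm{p_uA^u}. \]
Apply the first inequality to $C$ and the second to $S-C$. By (\ref{eq:rowcol}),
\[ \norm{S}_2\leq 12+2c^2/\eps . \]
On the other hand, $\widehat S=\sum_w1_{a_w}B_w$ and $\tr(B_wB_{w'})\geq0$. So by (\ref{eq:mass}),
\[ \norm{S}_2^2\geq\sum_w\nu(a_w)\tr(B_w^2)\geq\frac{\alpha^l}{2m}\geq\frac12\Big(\frac\alpha\theta\Big)^l . \]
This is a contradiction for large $l$.
\end{proof}

\section{Unitarizability and amenability}

Now let $(G,\mu)$ be any discrete measured groupoid. Only the class of $\mu$ matters, so we take $\mu$ to be a probability measure. We start with the groupoid form of the argument of Day and Dixmier.

\begin{proposition}\label{prop:dd}
If $(G,\mu)$ is amenable, then it is unitarizable.
\end{proposition}
\begin{proof}
Let $L$ be uniformly bounded, and let $g_j$ be densities with $\Delta g_j\to0$ in measure. Put
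\[ Q_j(u)=\sum_{z\in G^u}g_j(z)L(z^{-1})^*L(z^{-1}). \]
Then $|L|^{-2}\leq Q_j\leq|L|^2$, and
\[ \norm{L(x)^*Q_j(r(x))L(x)-Q_j(s(x))}\leq|L|^2\Delta g_j(x). \]
On each partial bisection, the field inside the norm depends weak$^*$ continuously on the decomposable operator $Q_j$. So any weak$^*$ cluster point of the $Q_j$ is an invariant metric.
\end{proof}

For the converse, let $\beta=\log(d\nu/d\nu^{-1})$. We can take $\beta:G\to\R$ to be a Borel homomorphism. The \emph{Maharam extension} of $G$ is the groupoid $\widetilde G=G\times\R$ with unit space $G^0\times\R$, where
\[ r(x,t)=(r(x),t),\quad s(x,t)=(s(x),t+\beta(x)),\quad (x,t)(y,t+\beta(x))=(xy,t). \]
A change of variable shows that the measure $d\mu(u)\,e^t\,dt$ is invariant. Let $G_N$ be the reduction of $\widetilde G$ to $Y_N=G^0\times[0,N]$. It has a finite invariant measure.

\begin{proposition}\label{prop:mahamen}
If $G_N$ is amenable for every $N\geq1$, then $G$ is amenable.
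\end{proposition}
\begin{proof}
Let $h$ be a density on $G_N$, extended by zero to $\widetilde G$. Then $g(z)=N^{-1}\int h(z,t)\,dt$ is a density on $G$. We have $(x,t)^{-1}(z,t)=(x^{-1}z,t+\beta(x))$. The set of $t$ for which exactly one of $t$ and $t+\beta(x)$ lies in $[0,N]$ has length $2\min(N,|\beta(x)|)$. Hence
\[ \Delta g(x)\leq\frac1N\int_{\{t:(x,t)\in G_N\}}\Delta h(x,t)\,dt+2\min\Big(1,\frac{|\beta(x)|}N\Big). \]
Integrate against a probability measure equivalent to $\nu$. The integral of the second term is small if $N$ is large. For that $N$, the integral of the first term can be made small by the choice of $h$.
\end{proof}

\begin{proposition}\label{prop:mahunit}
If $G_N$ has a uniformly bounded, non-unitarizable representation $L$, then $G$ has a non-unitarizable representation $L'$ with $|L'|\leq|L|$.
\end{proposition}
\begin{proof}
We first extend $L$ to $\widetilde G$. For $v$ in the saturation of $Y_N$, choose in a Borel way an arrow $\gamma(v)$ with source $v$ and range in $Y_N$, taking $\gamma(v)=v$ if $v\in Y_N$. Over this saturation use the representation $z\mapsto L(\gamma(r(z))\,z\,\gamma(s(z))^{-1})$, and elsewhere use the trivial representation. The extension, also denoted by $L$, has the same bound and is not unitarizable.

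Let $\{H_{(u,t)}\}$ be its bundle, and put $H'_u=\int^\oplus H_{(u,t)}\,dt$, with respect to Lebesgue measure. Define a representation of $G$ by
\[ (L'(x)\xi)(t)=L(x,t)\,\xi(t+\beta(x)). \]
Clearly $|L'|\leq|L|$. Suppose that $L'$ has an invariant metric with constant $c$. The set of all such metrics is then a non-empty, convex, weak$^*$ compact set of decomposable operators.

Let $V_a$ be multiplication by $e^{iat}$. Since $L'(x)V_a=e^{ia\beta(x)}V_aL'(x)$, the commuting maps $Q\mapsto V_a^*QV_a$ preserve this set. By the Markov--Kakutani theorem they have a common fixed point $Q$. Then $Q$ commutes with $L^\infty(G^0\times\R)$, and so it is given by a field $Q(u,t)$. Its invariance under $L'$ says that
\[ L(x,t)^*Q(r(x),t)L(x,t)=Q(s(x),t+\beta(x)) \]
almost everywhere. So $L$ is unitarizable, a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
A discrete measured groupoid is unitarizable if and only if it is amenable. If it is not amenable, then for each $\eps>0$ it has a non-unitarizable representation $L$ with $|L|\leq1+\eps$.
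\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:dd}. If $G$ is not amenable, then by Proposition~\ref{prop:mahamen} some $G_N$ is not amenable. Normalize its measure, and apply Theorem~\ref{th:pmp} and Proposition~\ref{prop:mahunit}.
\end{proof}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] A countable non-singular equivalence relation on a standard probability space is unitarizable if and only if it is hyperfinite modulo a null set.
\item[(ii)] A second countable, locally compact Hausdorff \'etale groupoid $G$ is topologically amenable if and only if $(G,\mu)$ is unitarizable for every quasi-invariant measure $\mu$.
\item[(iii)] An action of a countable group $\Ga$ on a second countable, locally compact Hausdorff space $X$ is amenable if and only if the following holds. Whenever $\sigma$ is a non-degenerate $^*$-representation of $C_0(X)$ on a separable Hilbert space, and $\pi$ is a uniformly bounded representation of $\Ga$ with $\pi(g)\sigma(\phi)\pi(g)^{-1}=\sigma(g\phi)$, there is an invertible operator $S$ commuting with $\sigma$ such that $S\pi S^{-1}$ is unitary.
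\end{itemize}
\end{corollary}
\begin{proof}
For (i), amenability is equivalent to hyperfiniteness by \cite{cfw}. For (ii), $G$ is topologically amenable if and only if every $(G,\mu)$ is amenable (\cite[Theorem 3.3.7]{adr}).

In (iii), $\pi(g)^*\pi(g)$ commutes with $\sigma$, so the unitary part of $\pi(g)$ satisfies the same covariance relation. Hence the measure class and the multiplicity function of $\sigma$ are $\Ga$-invariant, and $\pi(g)$ is a Koopman operator followed by a decomposable operator. So the pairs $(\sigma,\pi)$ correspond to the uniformly bounded representations of the transformation groupoid, and the operators $S^*S$ correspond to the invariant metrics. Now use (ii).
\end{proof}

\noindent
{\bf Example.}
In (ii) it is not enough to consider jointly continuous representations on continuous Hilbert bundles, that is, the uniformly bounded versions of the $G$-Hilbert bundles of \cite{pat}. Let $F$ be the free group on two generators, and let $N_n$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. Let $G$ be the \'etale group bundle of \cite{hls}. Its unit space is $\N\cup\{\infty\}$, its fibers are $F/N_n$ and $F$, and each element of $F$ defines a continuous section. It is not amenable, because of the fiber at $\infty$.

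Let $L$ be a continuous, uniformly bounded representation of $G$. Averaging over the finite group $F/N_n$ gives an invariant metric $Q(n)$ with constant $|L|^2$. For continuous sections $\xi,\eta$ and a free ultrafilter $\mathcal U$ on $\N$, put
\[ \langle\xi(\infty),Q(\infty)\eta(\infty)\rangle=\lim_{\mathcal U}\,\langle\xi(n),Q(n)\eta(n)\rangle . \]
This is well defined and has the same bounds, since $\norm{\xi(n)}\to\norm{\xi(\infty)}$. It is invariant, since $F$ carries continuous sections to continuous sections. So $L$ is unitarizable.

\section{Groups with a locally free boundary}

In this section $\Ga$ is a totally disconnected, locally compact group. A \emph{boundary} of $\Ga$ is a compact $\Ga$-space $Y$ such that the weak$^*$ closure of the orbit of any probability measure on $Y$ contains every point mass. Each boundary is a quotient of a universal one, the \emph{Furstenberg boundary}, and this is a single point if and only if $\Ga$ is amenable (\cite{gl}).

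\medskip\noindent
{\bf Definition.}
The action is \emph{locally free on the orbit of} $y_0\in Y$ if some compact open subgroup $K_0$ of $\Ga$ acts freely on $\Ga y_0$.
\medskip

This holds if $\Ga$ is discrete, and also if the stabilizer of $y_0$ is trivial. Until the end of the proof of Theorem~\ref{th:groups}, we fix a boundary $Y$ with more than one point, and $y_0,K_0$ as in the definition.

The first step is a standard averaging property of boundaries (cf.\ \cite{ha,ke}).

\begin{proposition}\label{prop:powers}
Let $V\subset Y$ be open and non-empty, and let $0<\eps\leq1$. Then there are $s_1,\ldots,s_m\in\Ga$, not necessarily distinct, such that $s_l^{-1}y_0\in V$ for all $l$, and
\[ |\{l:s_l^{-1}y\notin V\}|\leq\eps m\qquad(y\in Y). \]
\end{proposition}
\begin{proof}
Choose $\phi\in C(Y)$ with $0\leq\phi\leq1_V$ and $\max\phi=1$. For every probability measure $\kappa$ on $Y$, we have $\sup_g\int\phi(g^{-1}y)\,d\kappa(y)=1$. By the Hahn--Banach theorem, some convex combination of the functions $\phi(g^{-1}\,\cdot\,)$ exceeds $1-\eps/2$ everywhere. We can take its coefficients to be rational. This gives a finite sequence in which, for each $y$, the proportion of terms with $s_l^{-1}y\notin V$ is less than $\eps/2$. Now delete the terms with $s_l^{-1}y_0\notin V$.
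\end{proof}

By a \emph{pair} $(K,U)$ we mean an open subgroup $K$ of $K_0$ together with a $K$-invariant open neighborhood $U$ of $y_0$. For $y\in Y$, the pair determines the set
\[ M(y)=\{gK\in\Ga/K:g^{-1}y\in U\}. \]
Let $\chi(y)$ be the projection of $\ell^2(\Ga/K)$ onto $\ell^2(M(y))$. Note that $gM(y)=M(gy)$. We write $\la$ for the representation of $\Ga$ by left translation on $\ell^2(\Ga/K)$, and use the same symbols for these operators tensored with an identity matrix.

\begin{proposition}\label{prop:step}
Let $(K,U)$ be a pair and $N\geq1$. Then there exist an integer $m$, elements $s_{jl}\in\Ga$ and matrices $B_{jl}\in M_k$ as in Proposition~\ref{prop:mat} $(1\leq j\leq N,\ 1\leq l\leq m)$, and a pair $(K',U')$, with the following property. For all signs $\sigma_j=\pm1$, the formula
\[ T(\de_{gK'}\otimes v)=N^{-1/2}\sum_{j,l}\sigma_j\,\de_{gs_{jl}K}\otimes B_{jl}v \]
defines a bounded intertwiner $T:\ell^2(\Ga/K')\otimes\C^k\to\ell^2(\Ga/K)\otimes\C^k$, and for all $y,y'\in Y$:
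\begin{itemize}
\item[(i)] $\norm{T\chi'(y')}\leq6$;
\item[(ii)] $\norm{(1-\chi(y))T\chi'(y')}\leq6N^{-1/2}$;
\item[(iii)] $\norm{pT\chi'(y')}\leq6N^{-1/2}$, where $p$ is the projection onto $\de_K\otimes\C^k$.
\end{itemize}
Here $\chi'$ refers to the pair $(K',U')$.
\end{proposition}
\begin{proof}
No $K$-orbit in $Y$ has an interior point. For otherwise, by minimality, finitely many of its translates would cover $Y$. The stabilizer of $y_0$ would then be discrete and cocompact, hence a lattice, and $Y$ would carry an invariant probability measure. This is impossible for a boundary with more than one point.

So $U$ contains infinitely many $K$-orbits. Since $K$ is compact, we can choose disjoint, non-empty, $K$-invariant open sets $V_1,\ldots,V_N\subset U$. Apply Proposition~\ref{prop:powers} to each $V_j$ with $\eps=1/N$. Repeating the resulting sequences if necessary, we can suppose that they all have the same length $m$. Call them $s_{j1},\ldots,s_{jm}$, and choose the $B_{jl}$ by Proposition~\ref{prop:mat} with $n=Nm$. Put
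\[ K'=K\cap\bigcap_{j,l}s_{jl}Ks_{jl}^{-1},\qquad
C=\bigcup_{j,l}\big(s_{jl}Ks_{jl}^{-1}\setminus K'\big). \]
Each map $gK'\mapsto gs_{jl}K$ is well defined and equivariant, and its fibers have a constant finite size. So $T$ is a bounded intertwiner.

The set $C$ is compact, and none of its elements fixes $y_0$, since $K$ acts freely on $\Ga y_0$. So $y_0$ has an open neighborhood $U'$ such that
\begin{equation}\label{eq:uprime}
CU'\cap U'=\emptyset,\qquad s_{jl}^{-1}U'\subset V_j\quad\text{for all }j,l.
\end{equation}
We have $K'CK'=C$, and each $s_{jl}V_j$ is $K'$-invariant. So we can replace $U'$ by $K'U'$, and then $(K',U')$ is a pair.

Draw an edge with label $(j,l)$ from each $gK'\in M'(y')$ to $gs_{jl}K$. Then $N^{1/2}T\chi'(y')$ has the form (\ref{eq:graph}) for this graph. If an edge with label $(j,l)$ enters $zK$, then $z^{-1}y'\in V_j$ by (\ref{eq:uprime}). So $j$ is determined by $zK$.

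Suppose next that edges with the same label $(j,l)$ enter $zK$ from $gK'$ and $hK'$. Then $h^{-1}g$ lies in $s_{jl}Ks_{jl}^{-1}$ and sends $g^{-1}y'\in U'$ to $h^{-1}y'\in U'$. By (\ref{eq:uprime}), $h^{-1}g\in K'$, and the two edges coincide. So we have a labelled graph in which at most $m$ edges enter any point.

We now apply Proposition~\ref{prop:sparse} three times. For fixed $j$, the edges with labels $(j,l)$ form a sparse graph. The $N$ operators of these graphs have orthogonal ranges, and (i) follows. If the edge from $gK'$ with label $(j,l)$ ends outside $M(y)$, then $s_{jl}^{-1}(g^{-1}y)\notin V_j$. For each $j$ this happens for at most $m/N$ values of $l$. So the edges that end outside $M(y)$ form a sparse graph, and (ii) follows. Lastly, at most $m$ edges enter the point $K$, and this gives (iii).
\end{proof}

\begin{theorem}\label{th:groups}
Let $\Ga$ be a totally disconnected, locally compact group. Suppose that $\Ga$ acts locally freely on some orbit in a boundary with more than one point. Then $\Ga$ is not unitarizable.
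\end{theorem}
\begin{proof}
Put $w=40000$. Fix $d\geq1$, and choose $\eps>0$ so that
\begin{equation}\label{eq:eps}
2\eps^2\sum_{i=1}^d(49w)^i\leq1 .
\end{equation}
Starting from the pair $(K_0,Y)$, apply Proposition~\ref{prop:step} $d$ times. At the $i$th step we obtain a pair $(K_i,U_i)$ with projections $\chi_i(y)$, elements $s^i_{jl}$, matrices $B^i_{jl}\in M_{k_i}$, and an operator $T_i$ depending on signs $\sigma^i_1,\ldots,\sigma^i_{N_i}$. We choose $N_i$ so large that
\begin{equation}\label{eq:N}
6N_i^{-1/2}\norm{T_1}\cdots\norm{T_{i-1}}\leq\eps
\end{equation}
for all choices of the earlier signs. The signs will be fixed below.

Put $\C^k=\C^{k_1}\otimes\cdots\otimes\C^{k_d}$, and let the matrices of the $i$th step act on the $i$th factor. Then $T_i$ maps $\ell^2(\Ga/K_i)\otimes\C^k$ to $\ell^2(\Ga/K_{i-1})\otimes\C^k$, with the same estimates. Let $H=\ell^2(\Ga/K_0)\otimes\C^k$, and define $\iota_i:\C^k\to\ell^2(\Ga/K_i)\otimes\C^k$ by $\iota_iv=\de_{K_i}\otimes v$.

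We first construct a new norm on $H$. Put
\[ W_i(y)=T_1\cdots T_i\,\chi_i(y),\qquad P_i(y)=W_i(y)W_i(y)^*, \]
so that $W_0(y)=P_0(y)=1$ and $\la(g)P_i(y)\la(g)^{-1}=P_i(gy)$. For $i\geq1$ and $y,y'\in Y$,
\[ W_i(y')=W_{i-1}(y)\,T_i\chi_i(y')+T_1\cdots T_{i-1}(1-\chi_{i-1}(y))T_i\chi_i(y'). \]
By (\ref{eq:N}) and (i), (ii) of Proposition~\ref{prop:step}, it follows that
\begin{equation}\label{eq:chain}
\norm{W_i(y')^*\xi}\leq6\norm{W_{i-1}(y)^*\xi}+\eps\norm{\xi}\qquad(\xi\in H).
\end{equation}
Hence $P_i(y')\leq72P_{i-1}(y)+2\eps^2$. Now let
\[ A=\sum_{i=0}^dw^iP_i(y_0). \]
Then $A\geq1$, and by (\ref{eq:eps}),
\[ \la(g)A\la(g)^{-1}=\sum_{i=0}^dw^iP_i(gy_0)\leq72wA+2\leq(72w+2)A\qquad(g\in\Ga). \]
So $\pi_d(g)=A^{1/2}\la(g)A^{-1/2}$ is a strongly continuous representation with $\norm{\pi_d(g)}^2\leq72w+2$. This bound does not depend on $d$.

By (\ref{eq:N}) and (iii) of Proposition~\ref{prop:step}, $\norm{W_1(y_0)^*\iota_0}\leq\eps$. Induction using (\ref{eq:chain}) gives $\norm{W_i(y_0)^*\iota_0}\leq7^i\eps$ for $i\geq1$. Put $\eta=W_d(y_0)\iota_d$. By (\ref{eq:eps}) and the definition of $A$,
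\begin{equation}\label{eq:ends}
\iota_0^*A\iota_0\leq2,\qquad\eta\eta^*\leq P_d(y_0)\leq w^{-d}A .
\end{equation}

We next choose the signs. Let $\mathcal M$ be the von Neumann algebra generated by $\la(\Ga)$ on $\ell^2(\Ga/K_0)$. Put $\de=\de_{K_0}$, and let $\omega$ be the state on $\mathcal M\otimes M_k$ given by $\omega(a\otimes b)=\langle\de,a\de\rangle\tr(b)$. Define
\[ F_{ij}=\sum_l\la(s^i_{jl})\otimes B^i_{jl},\qquad
F_i=N_i^{-1/2}\sum_j\sigma^i_jF_{ij},\qquad F=F_d\cdots F_1 . \]
By Proposition~\ref{prop:sparse}, $\norm{F_{ij}}\leq6$. Since $y_0\in U_d$, we have $\chi_d(y_0)\iota_d=\iota_d$. Matrices from different steps commute, and so $\eta=F\iota_0$.

Take all the signs to be independent and uniformly distributed. Then $\E\,\omega(|F|^2)$ is the average of the numbers $\omega(|F_{dj_d}\cdots F_{1j_1}|^2)$. When one of these is expanded, every term is non-negative, and the diagonal terms add up to $\prod_i\sum_l\tr((B^i_{j_il})^2)$. Hence $\E\,\omega(|F|^2)\geq2^{-d}$.

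In the expansion of $\E\,\omega(F^*FF^*F)$, a term survives only if at each step its four indices $j$ are equal in pairs. There are at most $3N_i^2$ such quadruples at the $i$th step. Hence $\E\,\omega(|F|^4)\leq(3\cdot6^4)^d$. By H\"older's inequality,
\[ \big(\E\,\omega(|F|)\big)^2\geq\frac{\big(\E\,\omega(|F|^2)\big)^3}{\E\,\omega(|F|^4)}\geq31104^{-d}. \]
We fix signs for which
\begin{equation}\label{eq:khin}
\omega(|F|)^2\geq31104^{-d}.
\end{equation}

The direct sum of the $\pi_d$, $d\geq1$, is strongly continuous and uniformly bounded. Suppose that it is unitarizable. Compress an invariant metric, with constant $c$, to the $d$th summand, and multiply it on both sides by $A^{1/2}$. This gives an operator $Q$ on $H$ that commutes with $\la(\Ga)$ and satisfies $c^{-1}A\leq Q\leq cA$. Define $\Phi:\mathcal M\to M_k$ by
\[ \Phi(a)=\eta^*(a\otimes1)\iota_0=(Q^{-1/2}\eta)^*(a\otimes1)(Q^{1/2}\iota_0). \]
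By (\ref{eq:ends}), $\|Q^{-1/2}\eta\|^2\leq cw^{-d}$ and $\|Q^{1/2}\iota_0\|^2\leq2c$. So
\begin{equation}\label{eq:cb}
\norm{\Phi\otimes\mathrm{id}_{M_k}}^2\leq2c^2w^{-d}.
\end{equation}

Write $F=\sum_\alpha\la(g_\alpha)\otimes c_\alpha$, where the $c_\alpha$ are real symmetric matrices. Then $\Phi(a)=\sum_\alpha\langle\la(g_\alpha)\de,a\de\rangle c_\alpha$. For the unit vector $\Omega=k^{-1/2}\sum_ie_i\otimes e_i$ we have $\langle\Omega,(c_\alpha\otimes b)\Omega\rangle=\tr(c_\alpha b)$. Hence
\[ \langle\Omega,(\Phi\otimes\mathrm{id})(x)\Omega\rangle=\omega(F^*x)\qquad(x\in\mathcal M\otimes M_k). \]
Take for $x$ the partial isometry in the polar decomposition of $F$, so that $F^*x=|F|$. Then (\ref{eq:khin}) and (\ref{eq:cb}) give
\[ 2c^2\geq(40000/31104)^d . \]
Since $c$ does not depend on $d$, this is a contradiction.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $\Ga$ be a totally disconnected, locally compact group whose stabilizers on the Furstenberg boundary are discrete. Then $\Ga$ is unitarizable if and only if it is amenable.
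\end{corollary}
\begin{proof}
By the theorem of Day and Dixmier and Theorem~\ref{th:groups}, it is enough to find a compact open subgroup that acts freely on the Furstenberg boundary $Y$. Le Boudec and Tsankov (\cite{lt}) proved that the stabilizer map $y\mapsto\Ga_y$ on this boundary is continuous for the Chabauty topology. In particular, for each open $O\subset\Ga$, the set of $y$ with $\Ga_y\cap O\neq\emptyset$ is open.

Let $K$ be a compact open subgroup. The function $n(y)=|\Ga_y\cap K|$ is finite and lower semicontinuous. By Baire's theorem it is bounded on a non-empty open set, and so it is constant near some point $y_1$. Choose an open subgroup $K'$ of $K$ with $\Ga_{y_1}\cap K'=\{e\}$. Then $\Ga_{y_1}\cap K$ meets $n(y_1)$ different cosets of $K'$, one of which is $K'$. For $y$ in some neighborhood $V$ of $y_1$, the group $\Ga_y\cap K$ has $n(y_1)$ elements and meets all of these cosets. So $\Ga_y\cap K'=\{e\}$ for $y\in V$. Finitely many translates $g_iV$ cover $Y$, and $\bigcap_ig_iK'g_i^{-1}$ acts freely on $Y$.
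\end{proof}

For discrete groups the hypothesis of Corollary~\ref{cor:groups} is automatic, and we recover the theorem of \cite{oai}. Caprace, Le Boudec and Matte Bon (\cite{clm}) give a dynamical criterion under which a non-discrete group acts freely on its Furstenberg boundary, and the corollary applies to every group that satisfies it. Their main examples, the Neretin groups, can also be handled through open subgroups acting on trees. Theorem~\ref{th:groups} needs no geometric action of that kind.

\bigskip
\begin{center}
{\bf Some open problems}
\end{center}
\begin{itemize}
\item[(i)] Is every unitarizable locally compact group amenable? For totally disconnected groups, the remaining case is that of non-discrete stabilizers on the Furstenberg boundary.
\item[(ii)] Can the representation in Theorem~\ref{th:groups} be chosen with bound arbitrarily close to $1$?
\item[(iii)] Does every minimal, non-amenable \'etale groupoid have a \emph{continuous} uniformly bounded representation that is not unitarizable for some quasi-invariant measure?
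\end{itemize}

\begin{thebibliography}{99}

\bibitem{al} V. Alekseev, \emph{A geometric account of the solution to the Dixmier unitarisability problem}, arXiv:2612.48798.

\bibitem{adr} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monographies de L'Enseignement Math\'ematique 36, Geneva, 2000.

\bibitem{bf} M. Bo\.zejko and G. Fendler, \emph{Herz--Schur multipliers and uniformly bounded representations of discrete groups}, Arch. Math. 57 (1991), 290--298.

\bibitem{clm} P.-E. Caprace, A. Le Boudec and N. Matte Bon, \emph{Piecewise strongly proximal actions, free boundaries and the Neretin groups}, Bull. Soc. Math. France 150 (2022).

\bibitem{cfw} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem{ds} K. R. Davidson and S. J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, Handbook of the geometry of Banach spaces, Vol. I, North-Holland, 2001, 317--366.

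\bibitem{day} M. M. Day, \emph{Means for the bounded functions and ergodicity of the bounded representations of semi-groups}, Trans. Amer. Math. Soc. 69 (1950), 276--291.

\bibitem{dix} J. Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) 12 (1950), 213--227.

\bibitem{em} L. Ehrenpreis and F. I. Mautner, \emph{Uniformly bounded representations of groups}, Proc. Nat. Acad. Sci. U.S.A. 41 (1955), 231--233.

\bibitem{epm} I. Epstein and N. Monod, \emph{Nonunitarizable representations and random forests}, Int. Math. Res. Not. (2009), 4336--4353.

\bibitem{fur} A. Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. 150 (1999), 1083--1108.

\bibitem{gm} M. Gheysens and N. Monod, \emph{Fixed points for bounded orbits in Hilbert spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 131--156.

\bibitem{gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics 517, Springer, 1976.

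\bibitem{ha} U. Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, Operator algebras and applications, Abel Symposia 12, Springer, 2016.

\bibitem{hls} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002), 330--354.

\bibitem{ke} M. Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1105--1119.

\bibitem{lt} A. Le Boudec and T. Tsankov, \emph{Continuity of the stabilizer map and irreducible extensions}, Comment. Math. Helv. 100 (2025).

\bibitem{mah} D. Maharam, \emph{Incompressible transformations}, Fund. Math. 56 (1964), 35--50.

\bibitem{mo} N. Monod and N. Ozawa, \emph{The Dixmier problem, lamplighters and Burnside groups}, J. Funct. Anal. 258 (2010), 255--259.

\bibitem{oai} OpenAI, \emph{Unitarizability implies amenability for discrete groups}, preprint, September 23, 2026, github.com/openai/math.

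\bibitem{pat} A. L. T. Paterson, \emph{The Fourier algebra for locally compact groupoids}, Canad. J. Math. 56 (2004), 1259--1289.

\bibitem{pis} G. Pisier, \emph{Are unitarizable groups amenable?}, Progr. Math. 248, Birkh\"auser, 2005, 323--362.

\bibitem{ps} T. Pytlik and R. Szwarc, \emph{An analytic family of uniformly bounded representations of free groups}, Acta Math. 157 (1986), 287--309.

\end{thebibliography}

\end{document}
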